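# Blunting Linearizable Implementations at Optimal Logarithmic Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replacing atomic objects by linearizable implementations can let a strong adversary bias a randomized program or keep it from terminating. Strong linearizability prevents this, but is unattainable for many objects. Attiya, Enea and Welch showed that the adversary can instead be *blunted*. Their method applies to implementations of a special form, and its cost is linear in $1/\varepsilon$ and in the number of coins the program flips.

We give a transformation, Escort, that blunts every deterministic linearizable implementation built from registers and consensus objects. The result remains linearizable, and remains wait-free or lock-free, for every outcome of its coins. It adds at most $\varepsilon$ to the probability of any event of any client, and it preserves all probability-1 properties exactly. For a fixed number of processes and a bounded wait-free implementation from registers, each of the first $m$ operations takes $O(\log(m/\varepsilon))$ steps in the worst case. We prove a matching lower bound for multi-writer registers, max registers, counters and snapshots built from single-writer registers. We also obtain a blunted stack and a blunted queue from test&set.

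## 1 Introduction

Randomized concurrent programs are usually analysed with atomic objects and then run with linearizable implementations. Golab, Higham and Woelfel [19] showed that this substitution is unsound: a scheduler that sees coin flips may choose a linearization after the coins have fallen. Even termination with probability 1 can be lost [23].

### 1.1 Motivating Example and Prior Work

Implement a flag, initially 0, with two bits $a$ and $b$. Process $p$ sets the flag by writing $a$, and process $q$ sets it by writing $b$. A test reads $a$, then $b$, and returns their disjunction. This is linearizable and wait-free. Now consider the client

```
p:  set(); c := flip()        q:  set()        r:  z := test()
```

With an atomic flag, $z$ is fixed once $p$'s call has returned, so no adversary makes $z=c$ with probability above $1/2$. With the implementation, the adversary lets $r$ read $a$ and then runs $p$. Having seen $c$, it places $q$'s write before or after $r$'s read of $b$. Then $z=c$ always.

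*Strong linearizability* [19] rules this out by requiring the linearization to be chosen online. Deterministic wait-free implementations with this property do not exist for:

- multi-writer registers, from single-writer registers [24] or message passing [11];
- snapshots and counters, from registers [15];
- stacks and queues, from test&set, swap and fetch&add [9].

Randomization offers two easy escapes, and each gives up a guarantee. A universal construction over randomized consensus [26] terminates only with probability 1. Cutting it off at a deadline sacrifices linearizability.

Attiya, Enea and Welch [12] keep both guarantees. When an operation begins with an effect-free preamble, they repeat the preamble $k$ times and use a random repetition. For $n$ processes and a client with at most $f<k$ coin flips, this multiplies the adversary's advantage by at most $1-(1-f/k)^{n-1}$. A factor of $\varepsilon$ thus requires $k$ of order $nf/\varepsilon$. Their work leaves three questions open.

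1. What is the true trade-off between time and error?
2. Can one handle clients that flip unboundedly many coins?
3. Can one blunt objects without effect-free preambles, such as stacks and queues?

| | Always linearizable | Always wait-free | Client coins | Cost of error $\varepsilon$ | Applies to |
|---|---|---|---|---|---|
| Randomized universal construction | yes | no | any | unbounded | all types |
| The same, with a deadline | no | yes | any | logarithmic | all types |
| Preamble iteration [12] | yes | yes | at most $f$ | $f/\varepsilon$ | effect-free preambles |
| **Escort** | yes | yes | any | $\log(m/\varepsilon)$ | registers and consensus objects |

*Figure 1. Ways to limit a strong adversary, for fixed $n$. The last two rows start from a wait-free implementation.*

### 1.2 Contributions and Key Ideas

Our method comes from Foxtrot, the relational logic of Li, Aguirre, Tassarotti and Birkedal [29]. There, one concurrent probabilistic program is shown to refine another by assembling a scheduler for the specification that is approximately coupled with the implementation. Coins may be presampled on the implementation side only, and mismatches are paid for from an error budget.

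We use this proof pattern to design an algorithm. In Escort, the processes jointly simulate the given implementation, one operation at a time. They coordinate through agreement instances that run for bounded time and may therefore fail. A failure never affects safety, because the owner of an operation can always finish it alone.

Instance number $a$ receives the error budget $\varepsilon/(2a^2)$. After presampling, whether an instance can fail depends on its tape alone, and not on the schedule or the client. If no instance fails, a single scheduler for the atomic object reproduces the run. If finitely many fail, one of countably many schedulers does. The first case has probability at least $1-\varepsilon$, and the second has probability 1.

**Contributions.**

- We blunt every deterministic linearizable implementation from registers and consensus objects, for all clients at once (Theorem 3.1).
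- The same transformation preserves probability-1 properties exactly.
- We obtain a blunted wait-free stack and a blunted lock-free queue from test&set (§4.2).
- We prove a lower bound showing that $\Theta(\log(m/\varepsilon))$ is the exact trade-off for four standard objects (Theorem 6.1).

**Outline.** §2 fixes the model. §3 states the main theorem and gives the algorithm, and §4 applies it. §5 proves the theorem and §6 proves the lower bound. §7 and §8 discuss related work and what remains open.

## 2 Preliminaries

### 2.1 Objects and Implementations

There are $n\ge2$ asynchronous processes $0,\dots,n-1$, which may crash. A *type* $T$ is a deterministic state machine in which every operation is always enabled. Finitely many objects can be treated as one object of the product type.

An execution, finite or infinite, is *linearizable* if we can choose a point in the interval of every complete operation, and of some pending ones, so that running $T$ in that order gives the observed responses. An implementation is *wait-free* if no operation takes infinitely many steps. It is *lock-free* if every infinite execution completes infinitely many operations. **For randomized implementations we require these properties for every outcome of the coins.**

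The base objects are single-writer multi-reader registers of unbounded size, and consensus objects $O_1,O_2,\dots$. A consensus object returns the first value proposed to it. Each process may access it once, and the set or number of processes that access it may be limited. To *collect* an array is to read its entries one by one.

In the upper bound, base objects need not be atomic. The adversary chooses their timing and responses, subject only to linearizability. They may therefore be replaced by any wait-free linearizable implementations. We count one step per base access.

### 2.2 Clients and Adversaries

A *client* gives each process a sequential program that flips coins, accesses auxiliary atomic objects, and calls operations of $T$. Its *trace* is the finite or infinite sequence of these events, with invocations and responses recorded separately. An *event* $B$ is a measurable set of traces.

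An *adversary* schedules the system. It sees the whole past, including all coins flipped so far. It may use private randomness and may stop. In the *atomic system*, each operation takes effect in one hidden step, which the adversary schedules between invocation and response. For a fixed client, $\Pr_{J,A}$ denotes the law of the trace under implementation $J$ and adversary $A$. We write $\Pr_{T,A}$ for the atomic system.

**Definition 2.1.** $J$ is *$\varepsilon$-blunt* if for every client and adversary $A$ there is an atomic adversary $A^\circ$ such that
$$\Pr_{J,A}[B]\ \ge\ (1-\varepsilon)\Pr_{T,A^\circ}[B]\qquad\text{for all events }B.$$
$J$ *preserves null events* if, for every client, an event that has probability 0 under all atomic adversaries has probability 0 under all adversaries against $J$.

Taking complements, an $\varepsilon$-blunt implementation satisfies $\Pr_{J,A}[B]\le\Pr_{T,A^\circ}[B]+\varepsilon$.

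### 2.3 Adopt-Commit

We use the deterministic adopt-commit protocol of Gafni [17], which takes $O(n)$ steps on single-writer registers. Each process calls it at most once and receives $(\mathsf{commit},x)$ or $(\mathsf{adopt},x)$. It guarantees:

- **Validity.** The value $x$ is the input of a call that began before this return.
- **Coherence.** If some call returns $(\mathsf{commit},x)$, every returned value is $x$.
- **Convergence.** If all inputs are equal, every call that returns commits.

## 3 The Transformation

**Theorem 3.1.** Let $I$ be a deterministic, linearizable, lock-free implementation of $T$ from registers and consensus objects, and let $0<\varepsilon\le1/2$. There is a randomized implementation $I_\varepsilon$, using registers and the same consensus objects, with the following properties.

(a) $I_\varepsilon$ is linearizable and lock-free. It is wait-free if $I$ is.

(b) $I_\varepsilon$ is $\varepsilon$-blunt.

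(c) $I_\varepsilon$ preserves null events.

(d) Suppose that in executions of $I$ with at most $m$ operations, each operation takes at most $s$ steps and only $O_1,\dots,O_\kappa$ are accessed. Then in executions of $I_\varepsilon$ with at most $m$ operations, each operation takes
$$O\!\left(s\,n^4\log n\cdot\log\frac{nms+\kappa}{\varepsilon}\right)\text{ steps.}$$

The algorithm does not know $m$, $s$ or $\kappa$, and does not depend on the client. All code below is for process $p$.

### 3.1 Agreement in Bounded Time

The first component is a *conciliator* [7] with a voting coin [14, 31]. Inputs are $\pm1$, and $N=16n^2$. Each conciliator has its own registers.

```
Conciliate(u):
  Flag[p] := u
  if a collect of Flag does not contain −u: return u
  repeat
    flip a fair ±1 coin
    Vote[p] := (number, sum) of p's flips in this conciliator
    collect Vote
  until the collected numbers total at least N
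  return +1 if the collected sums have a positive total, else −1
```

Agreement instances are numbered $a=1,2,\dots$. Instance $a$ has $\lceil\log_2n\rceil$ stages, each consisting of
$$K_a=\lceil 11\ln(2na^2/\varepsilon)\rceil$$
conciliators. It tries to select a process, one bit of the identifier at a time. Bits are written as $\pm1$.

```
Agree(x):
  Val[p] := x;  q := p
  for b = 1, …, ⌈log₂ n⌉:
    u_b := bit b of q
    pass u_b through the K_a conciliators of stage b, in order
    collect Val
    if some q' with Val[q'] nonempty begins with u_1 … u_b: q := q'
  return AdoptCommit(Val[q])
```

A process that calls the same instance again receives its earlier result and takes no steps. `Agree` inherits validity and coherence from adopt-commit, whatever the coins do.

### 3.2 Simulating an Operation

The *steps* of $I$ are invocations, reads, writes and proposals. By adding a dummy write, we assume that every operation has a step after its invocation.

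A *record* of process $w$ has one entry for each of its steps so far. The entry is the operation name for an invocation, $\bot$ for a write, and the result for a read or proposal. Since $I$ is deterministic, a record determines $w$'s next step, the contents of $w$'s registers, and the responses of its completed operations.

Register `Rec[p][w]` is written by $p$ and holds a record of $w$, initially empty. `Get(w)` collects `Rec[·][w]` and returns the longest record. We write $(w,i)$ for the $i$-th operation of $w$ and call $w$ its *owner*.

There are three families of agreement instances:

- `Agree[t]`, for *slot* $t\ge1$, has number $3t$;
- `Agree[w,ℓ]`, for a read by $w$ after $\ell$ steps, has number $3(n\ell+w)+1$;
- `Agree[O_j]` has number $3j+2$.

```
Run(w, i):
  loop
    ρ := Get(w)
    if i = 0 or operation (w,i) is complete in ρ: return
    case the next step of w after ρ is
      a write:
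        (grade, x) := (commit, ⊥)
      a read of a register R whose writer is v:
        (grade, x) := Agree[w,|ρ|](value of R according to Get(v))
      propose(y) on O_j:
        (grade, x) := Agree[O_j](y)
        if grade = adopt and p = w:  x := O_j.propose(x)
    if grade = adopt and p ≠ w: return            // give up
    Rec[p][w] := ρ · x
```

A helper extends a record only after committing, whereas the owner always extends it. Only the owner touches a real consensus object.

### 3.3 Choosing the Next Operation

Slots rotate among the processes. The registers `Slot[p]` are initially 0.

```
Apply(op):
  Rec[p][p] := Get(p) · op
  h := maximum of a collect of Slot
  for t = h+1, …, h+n+1:
    w := t mod n
    (_, i) := Agree[t](number of invocations in Get(w))
    Run(w, i)
    Slot[p] := t
  return the response of op according to Get(p)
```

This defines $I_\varepsilon$. The grade of a slot is ignored. If processes disagree about a slot, they simulate different operations concurrently, which $I$ tolerates because it is linearizable.

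## 4 Case Studies

### 4.1 Registers, Counters and Snapshots

Single-writer snapshots have a wait-free implementation from single-writer registers with $s=O(n^2)$ [1]. Counters and max registers follow from snapshots, and multi-writer registers are given in [32]. Theorem 3.1 yields wait-free $\varepsilon$-blunt versions of all four. For fixed $n$, they take $O(\log(m/\varepsilon))$ steps per operation.

The base registers need only be linearizable. They may thus be built from single-reader registers [28], or from message passing with a correct majority [8]. This covers the objects and models of all four examples in [12], with no bound on the client's coin flips.

### 4.2 Stacks and Queues

Test&set, swap and fetch&add have wait-free linearizable implementations from registers and two-process consensus objects [3, 4]. Conversely, test&set and registers implement two-process consensus. From these primitives there are a wait-free linearizable stack [2] and a lock-free linearizable queue [30]. Composing these implementations and applying Theorem 3.1 gives the following.

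**Corollary 4.1.** For all $n$ and $0<\varepsilon\le 1/2$, registers and test&set implement a wait-free linearizable stack and a lock-free linearizable queue that are $\varepsilon$-blunt and preserve null events.

For $n\ge3$, neither object has a deterministic lock-free strongly linearizable implementation from these primitives [9].

### 4.3 Termination with Probability 1

Suppose that in the atomic system, against every adversary, almost surely no process takes infinitely many steps. Let $I$ be wait-free. By (a), a process that takes infinitely many steps with $I_\varepsilon$ has infinitely many events in the trace. By (c), this has probability 0.

Hadzilacos, Hu and Toueg [23] gave a program whose termination can be destroyed by linearizable registers, and a stronger kind of register that restores it. Escort preserves the termination of all such programs.

## 5 Simulation and Soundness

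### 5.1 Presampling

Let $Y$ consist of an infinite tape $Y_1,Y_2,\dots$ of independent fair signs for each conciliator. In a given conciliator, let $\delta$ be the value of the first write to `Flag` that completes. It is determined before any coin of that conciliator is flipped. We generate the $i$-th flip in that conciliator, in real-time order, as $\delta Y_i$.

Each cell is used at most once. The choice of cell and the sign $\delta$ depend only on the past, and the adversary does not see unused cells. So this procedure leaves the law of the execution unchanged.

Call a conciliator *favourable* if $Y_1+\dots+Y_N>2n$. Call an instance *lucky* if each of its stages contains a favourable conciliator. Both are properties of $Y$ alone.

**Lemma 5.1.** A call to a conciliator takes $O(n^3)$ steps and returns the input of a call that has already begun. In a favourable conciliator, every returned value is $\delta$.

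*Proof.* A process flips at most $N$ times, which gives the step bound. It either returns its own input or has seen both inputs, which gives the second claim.

A process with input $-\delta$ begins its collect of `Flag` after the first write has completed, so it sees $\delta$ and votes. Hence any process that returns without voting returns $\delta$.

Once $N$ writes to `Vote` have completed, every new collect counts at least $N$ flips. So a flip whose write is not among the first $N$ to complete is the last flip of its process. There are therefore at most $N+n$ flips in total.

A voter that returns has summed a set $D\subseteq\{1,\dots,N+n\}$ of at least $N$ flips. This set omits at most $n$ of the first $N$ flips and contains at most $n$ others. Thus
$$\sum_{i\in D}Y_i\ \ge\ \sum_{i\le N}Y_i-2n\ >\ 0,$$
and the voter returns $\delta$. ∎

**Lemma 5.2.** In a lucky instance, all calls that return commit the same value. With probability at least $1-\varepsilon$, all instances are lucky. With probability 1, all but finitely many are.

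*Proof.* We show by induction on $b$ that all processes finishing stage $b$ hold the same $u_1,\dots,u_b$, and each holds a candidate $q$ with this prefix. By Lemma 5.1, the favourable conciliator of stage $b$ makes all values equal, and the later ones keep them equal. The common value $u_b$ is bit $b$ of the candidate of a process that has already begun the stage. That candidate has the prefix $u_1\dots u_b$ and a nonempty `Val`, so the collect finds a suitable $q'$. After the last stage all candidates coincide, and convergence applies.

Let $S=Y_1+\dots+Y_N$. Then $\mathbb ES^2=N$ and $\mathbb ES^4\le3N^2$. The Paley–Zygmund inequality gives
$$\Pr[S^2>N/4]\ \ge\ (3/4)^2/3=3/16.$$
Since $\sqrt{N/4}=2n$, symmetry shows that a conciliator is favourable with probability at least $3/32>1/11$. So instance $a$ is unlucky with probability at most $ne^{-K_a/11}\le\varepsilon/(2a^2)$. These bounds sum to less than $\varepsilon$. The union bound and the Borel–Cantelli lemma finish the proof. ∎

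### 5.2 The Simulated Execution

Fix any execution $E$ of $I_\varepsilon$, with any coin outcomes. Fix linearization points for its base accesses, and regard each access as occurring at its point.

Every write to `Rec[p][w]` adds one entry to a record returned by `Get(w)`, and that collect includes $p$'s own register. So each register grows, and the maximal length of a written record of $w$ grows in unit steps. Let $\tau(w,\ell)$ be the first time a record of length $\ell$ is written. The *current* record of $w$ is the longest one written so far.

**Lemma 5.3.**

(i) All written records of $w$ are prefixes of one sequence. `Get(w)` returns a record that is current at some moment during the call.

(ii) `Run(w,i)` appends only entries of operation $(w,i)$.

(iii) When $p$ leaves the loop of its $i$-th `Apply`, operation $(p,i)$ is complete in the current record.

*Proof.* We prove the three claims together, by induction along $E$.

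(i) It suffices to show that any two extensions of the same record $\rho$ append the same entry.

- An invocation is appended only by the owner. By (iii), this happens once, to a record with no operation in progress. By (ii), `Run` never extends such a record.
- A write always appends $\bot$.
- For a read, if some call commits, then all results are equal by coherence. Otherwise only the owner appends an entry.
- For a proposal to $O_j$, if some call of `Agree[O_j]` commits $x$, then all calls return $x$ and only $x$ is proposed to the real $O_j$. Otherwise every entry is a response of the real $O_j$. In both cases, *all* entries for $O_j$, in the records of all processes, are equal.

The length returned by `Get(w)` lies between the current lengths at the start and at the end of the call. The current length passes through every intermediate value, which gives the second claim.

(ii) By validity of the slot instance, the $i$-th invocation of $w$ was written before `Run(w,i)` began. So every $\rho$ that `Run` extends ends inside operation $(w,i)$.

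(iii) Let $h_0$ be the largest value in `Slot` when $p$ writes its invocation. The `Slot` registers never decrease, so $p$ obtains $h\ge h_0$. Before computing an input for slot $t$, a process writes or reads $t-1$ in `Slot`. For $t\ge h_0+2$, this happens after $p$'s invocation was written.

One of the slots $t\in\{h+2,\dots,h+n+1\}$ satisfies $t\bmod n=p$. Every call to `Agree[t]` that begins before $p$'s call returns therefore has input exactly $i$. By validity, $p$ calls `Run(p,i)`. An owner never gives up, so this call returns only when the operation is complete. ∎

Say that slot $t$ *names* $o=(w,i)$ if $t\bmod n=w$ and some call of `Agree[t]` returns $i\ge1$. For a named operation $o$, let $d(o)$ be the time of the first such return, over all slots. Let $e(o)$ be the time at which the last entry of $o$ is first written, or $\infty$ if there is none.

By validity, $d(o)$ follows the invocation of $o$ in $E$. If $o$ returns in $E$, then it is named and $e(o)$ precedes its response.

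**Lemma 5.4.** There is an execution $\beta$ of $I$ whose operations are the named operations of $E$. Each such $o$ is invoked at $d(o)$ and takes the steps given by its record entries. If $e(o)<\infty$, it ends by time $e(o)$. Otherwise it takes at most one additional step.

*Proof.* We place the steps of $\beta$ on the timeline of $E$.

*Invocations and writes.* Place the invocation of $o$ at $d(o)$. Place a write that is entry $\ell$ of $w$ at $\tau(w,\ell)$. At every moment, the registers of $\beta$ then hold the values given by the current records.

*Reads.* Suppose entry $\ell+1$ of $w$ is a read of $R$ with result $x$, and $v$ is the writer of $R$. By validity, some process used $x$ as its input to `Agree[w,ℓ]` before $\tau(w,\ell+1)$. That process first obtained a record of $w$ of length $\ell$, and then computed $x$ from `Get(v)`. By Lemma 5.3(i), $R$ holds $x$ in $\beta$ at some moment of that `Get`. Place the read there.

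*Proposals.* Suppose some entry for $O_j$ is written. Let $x$ be the common value of these entries, and let $\tau^*$ be the first time one is written. The value $x$ was returned by `Agree[O_j]` before $\tau^*$, either to the writer of that entry or to a process that passed it to the real $O_j$.

By validity, before $\tau^*$ some process called `Agree[O_j](x)` on behalf of a record whose next step is $\mathrm{propose}(x)$ on $O_j$. Place that step at $\tau^*$ if it is the entry written then, and immediately before $\tau^*$ otherwise. If its entry is never written, it is the additional step allowed by the statement. Place every other proposal to $O_j$ at the time its entry is first written. The first proposal in $\beta$ is then $x$, so all proposals correctly return $x$.

It remains to check program order. A step other than an invocation, at position $\ell+1$ of $w$, lies after $\tau(w,\ell)$ and no later than $\tau(w,\ell+1)$ if that time exists. It also lies after the start of a `Run` on its operation $o$, and hence after $d(o)$. Finally, $d(o)$ follows the first writing of $o$'s invocation entry, and hence all earlier steps of $w$. ∎

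The access limits on consensus objects are respected. Whenever $w$ is about to access the real $O_j$, apply Lemma 5.4 to the execution so far. Every process that has accessed $O_j$, and $w$ itself, has either proposed to $O_j$ in $\beta$ or has that proposal as its next step. Appending these steps gives an execution of $I$, which obeys the limits. An owner extends its record after the access, so it does not repeat it.

**Proof of Theorem 3.1(a) and (d).** Every operation that returns in $E$ is complete in $\beta$, with the same response. Each interval in $\beta$ lies inside the corresponding interval in $E$. So a linearization of $\beta$ is a linearization of $E$.

Each iteration of `Run(w,i)` sees a longer record than the previous one. Hence an operation of $E$ can take infinitely many steps only if some operation of $\beta$ does. This is impossible if $I$ is wait-free. If $I$ is lock-free, an infinite $E$ with finitely many completed operations would give an infinite $\beta$ with finitely many operations, which is also impossible.

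For (d), an operation handles $n+1$ slots, each with $O(s)$ calls to `Get` and `Agree`. A slot $t>1$ is begun only after some process has finished slot $t-1$, so slot numbers are at most $(n+1)m$. Records have length $O(ms)$. Thus all instances used have numbers $a=O(nms+\kappa)$. By Lemma 5.1, each call to `Agree` costs $O(K_an^3\log n)$ steps. ∎

### 5.3 Constructing the Atomic Adversary

The time $d(o)$ can be recognized when it occurs, without knowing the future or the linearization of the base objects. We show that it is almost always a correct linearization point.

**Lemma 5.5.** If finitely many instances are unlucky, then $E$ has a linearization in which unnamed operations have no point and all but finitely many named operations $o$ have the point $d(o)$. If all instances are lucky, there are no exceptions.

*Proof.* Call a named operation *tainted* if an unlucky slot names it, or if a `Run` on it calls an unlucky instance. Call it *clean* otherwise. A slot names at most $n$ operations. A read instance belongs to one operation, and an instance `Agree[O_j]` belongs to at most $n$. So finitely many operations are tainted.

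Let $o$ be clean, and let $t(o)$ be the least slot that names it. This slot is lucky, so every process that finishes it has called `Run` on $o$. By Lemma 5.2, no `Run` on $o$ gives up. Hence no process finishes slot $t(o)$ before $e(o)$, and no later slot begins before $e(o)$.

A lucky slot names at most one operation, so distinct clean operations have distinct values $t(o)$. If $o$ and $o'$ are clean and $t(o)<t(o')$, it follows that $e(o)<d(o')$. The intervals $[d(o),e(o)]$ of clean operations are therefore pairwise disjoint, and at most one is unbounded.

Take linearization points for $\beta$. Suppose that $o$ is clean, $e(o)<\infty$, and $[d(o),e(o)]$ contains no point of a tainted operation. Then this interval contains only the point of $o$. We can move that point to $d(o)$ without changing the order. Only finitely many named operations fail these conditions.

If all instances are lucky, the only possible exception is a clean $o$ with $e(o)=\infty$. It begins after all other named operations have ended, and it has no response in $E$. So we may give it the point $d(o)$ too. ∎

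**Proof of Theorem 3.1(b) and (c).** Fix a client and an adversary $A$. Let $z$ be the private randomness of $A$, and let $\omega$ be the client's coins. The variables $Y$, $z$ and $\omega$ are independent, and together they determine $E$.

A *guess* $G$ is a finite ordered list of operations. Each is marked either "never" or with the position in $E$ after which it should take effect. There are countably many guesses.

For fixed $Y$, $z$ and $G$, define a deterministic atomic adversary $A_{Y,z,G}$ as follows.

- It runs a private copy of the system with $I_\varepsilon$ and $A$, using $Y$ and $z$.
- When the copy is about to perform a client event, it schedules that event in the atomic system. If the event is a coin flip, it passes the result to the copy.
- It lets each operation $o$ outside $G$ take effect immediately after $d(o)$.
- It lets the operations in $G$ take effect as marked, in list order when positions coincide.
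- It stops if an instruction is impossible or the two systems would give different responses.

This is a legal adversary, since it uses a client coin only after that coin has been flipped.

If all instances are lucky for $Y$, Lemma 5.5 shows that $A_{Y,z,\emptyset}$ produces exactly the trace of $E$, for every $\omega$. Let $A^\circ$ sample $z$, sample $Y$ conditioned on all instances being lucky, and then behave as $A_{Y,z,\emptyset}$. By Lemma 5.2,
$$\Pr_{I_\varepsilon,A}[B]\ \ge\ \Pr[\text{all lucky}]\cdot\Pr_{T,A^\circ}[B]\ \ge\ (1-\varepsilon)\Pr_{T,A^\circ}[B].$$
This proves (b).

For (c), let $B$ be null under every atomic adversary. Fix $z$, and fix a $Y$ with finitely many unlucky instances. By Lemma 5.5, for every $\omega$ there is a guess $G$ such that $A_{Y,z,G}$ produces the trace of $E$. Therefore
$$\Pr_\omega[\text{the trace of }E\text{ lies in }B]\ \le\ \sum_G\Pr_{T,A_{Y,z,G}}[B]\ =\ 0.$$
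Almost every $Y$ qualifies by Lemma 5.2. Integrating over $Y$ and $z$ proves (c). ∎

## 6 Optimality

In this section the base objects are atomic single-writer registers. Local computation is free and may sample from arbitrary discrete distributions.

**Theorem 6.1.** Let $n\ge3$, and let $T$ be a multi-writer register, max register, counter or snapshot. Let $J$ be a randomized linearizable wait-free implementation of $T$. Let $m\ge3$, and let $M$ be the largest odd integer at most $m/3$. Suppose each operation makes at most $k$ accesses in every execution with at most $m$ operations.

If $J$ is $\varepsilon$-blunt with $0<\varepsilon<1/6$, then
$$k\ \ge\ \log_{27}\frac{\sqrt M}{12\,\varepsilon}.$$
If the same $k$ works for all $m$, then $J$ does not preserve null events.

Together with §4.1, this shows that for every fixed $n\ge3$ the optimal worst-case cost for these objects is $\Theta(\log(m/\varepsilon))$.

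### 6.1 The Client

Three processes $p,q,r$ repeat the race of §1.1 in phases, on an object with initial value 0.

In phase $j$, each of $p$ and $q$ performs one update, which writes $j$ or increments the counter. Process $r$ performs one read or scan. Let $Z_j=1$ if $r$ returns the value the object had before the phase, and $Z_j=0$ otherwise.

After its update, $p$ flips a fair bit $c_p$ and then a fair selector $D\in\{p,q\}$. After its update, $q$ flips a fair bit $c_q$. Let $W_j=1$ if $Z_j=c_D$, and $W_j=0$ otherwise.

At the end of a phase, each process writes $j$ to an auxiliary register and reads those of the other two. It halts if either is behind. So no phase starts before the previous one is complete.

In the atomic system, $Z_j=1$ exactly when the read is the first operation of phase $j$ to take effect. That first effect precedes all coins of phases $j,j+1,\dots$. Presample the client's coins, and put $Z_j=0$ if no operation of phase $j$ takes effect. Then $Z_j$ depends only on the adversary's randomness and the coins of earlier phases. Under every atomic adversary, the $W_j$ are therefore independent fair bits.

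### 6.2 One Phase

**Lemma 6.2.** In each of the first $M$ phases, whatever has happened before, an adversary against $J$ can complete the phase with $\Pr[W_j=1]\ge\frac12+\gamma$, where $\gamma=27^{-k}/4$.

*Proof.* Let all three processes invoke their operations and compute up to their first access. A *move* of a process performs its pending access and then its local computation, up to its next access or its response. Write $C\cdot w$ for the random configuration after a move of $w$ from $C$.

Let $V^+(C)$ and $V^-(C)$ be the largest and smallest probabilities of $Z_j=1$, over schedulers from $C$ that let $r$ finish. They are attained, by backward induction, because the phase has at most $3k$ moves. Put $\Delta=V^+-V^-$.

Initially $\Delta=1$. If $r$ runs alone, it cannot tell that the updates have been invoked, so linearizability forces $Z_j=1$. If $p$ finishes alone and then $r$ runs, the result is the same as if $r$ were invoked after $p$'s response, so $Z_j=0$.

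*Claim: if no operation has finished in $C$, some process $w$ satisfies $\mathbb E\,\Delta(C\cdot w)\ge\Delta(C)/3$.*

Let $L_w=[\mathbb EV^-(C\cdot w),\ \mathbb EV^+(C\cdot w)]$. Every scheduler that begins with $w$ has its value in $L_w$. The extreme endpoints of the three intervals are $V^-(C)$ and $V^+(C)$. Consider two distinct processes $w$ and $w'$.

- Suppose they are about to access different registers, or both are about to read. Their moves commute, so $L_w$ and $L_{w'}$ intersect.
- Suppose $w$ is about to write the register that $w'\ne r$ is about to read. Compare "$w'$, then $w$, then $r$ alone" with "$w$, then $r$ alone". Before the solo run, the registers and the state of $r$ have the same law in both. Again the intervals intersect.

Two processes cannot write the same register. The only remaining case is that $r$ is about to read a register that its writer is about to write, and this concerns at most one pair. So the union of the three intervals is connected, and it equals $[V^-(C),V^+(C)]$. One of them has length at least $\Delta(C)/3$, which proves the claim.

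The adversary makes the moves given by the claim until some operation finishes, in a configuration $C^*$. Along these moves $3^i\Delta(C_i)$ is a submartingale, and there are at most $3k$ moves. Hence $\mathbb E\,\Delta(C^*)\ge27^{-k}$.

If $r$ has finished, then $\Delta(C^*)=0$. Otherwise some $w\in\{p,q\}$ has finished, and the adversary lets it flip $c_w$. It then maximizes the probability of $Z_j=1$ if $c_w=1$, and minimizes it if $c_w=0$. This gives
$$\Pr[Z_j=c_w\mid C^*]=\tfrac12+\tfrac12\Delta(C^*).$$
In both cases it delays all other client coins, including $D$, until $r$ has returned. Therefore $\Pr[W_j=1\mid C^*]=\frac12+\frac14\Delta(C^*)$.

Finally, it completes all operations and coin flips. It schedules the three auxiliary writes before the auxiliary reads, so that no process halts. ∎

### 6.3 Amplification

**Proof of Theorem 6.1.** Run $M=2h+1$ phases. Let $B$ be the event that all are completed and a majority of the $W_j$ equal 1. In the atomic system $\Pr[B]\le1/2$.

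Let $F(x)=\Pr[\mathrm{Bin}(M,x)>M/2]$. Under the adversary of Lemma 6.2, the $W_j$ dominate independent bits with mean $\frac12+\gamma$. So $\Pr[B]\ge F(\frac12+\gamma)$.

For $0\le y\le1/(2\sqrt M)$,
$$F'(\tfrac12+y)=M\binom{2h}{h}4^{-h}(1-4y^2)^h\ \ge\ M\cdot\frac1{\sqrt{2M}}\cdot\frac12\ \ge\ \frac{\sqrt M}{3}.$$
Since $F(\frac12)=\frac12$ and $F$ is increasing, an $\varepsilon$-blunt $J$ must satisfy
$$\varepsilon\ \ge\ \tfrac13\min\{\gamma\sqrt M,\ \tfrac12\}.$$
For $\varepsilon<1/6$ this gives $27^{-k}\sqrt M\le12\varepsilon$, as claimed.

If one $k$ works for all $m$, run infinitely many phases. Consider the event that all are completed and $\liminf_j(W_1+\dots+W_j)/j>1/2$. By the strong law of large numbers, it has probability 0 in the atomic system and probability 1 under the adversary of Lemma 6.2. ∎

## 7 Related Work

**Limiting the strong adversary.** The closest work is [12], which introduced blunting. Its transformation is simpler than ours and has a better dependence on $n$, so it can be cheaper for short clients and moderate $\varepsilon$. Escort removes the preamble condition and the bound on client coins, improves the dependence on $\varepsilon$ exponentially, and preserves null events. The impossibility results of [9, 11, 15, 24] concern exact strong linearizability. Theorem 6.1 extends that of [24], for wait-free implementations, to a quantitative bound on randomized ones.

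**Simulations and randomized agreement.** The components of Escort have clear ancestors.

- Helping in rotation comes from Herlihy's universal construction [25].
- Agreeing on simulated reads comes from the BG simulation [13]. Giving the owner the last word follows the extended BG simulation [18] and the arbiter objects of Imbs and Raynal [27].
- The conciliator follows [7, 14, 31], and the bitwise reduction to binary agreement is standard. Randomized consensus over non-atomic registers is studied in [22].
- Goldreich and Petrank [20] added a deterministic fallback to synchronous randomized agreement.

In our setting no deterministic agreement is available as a fallback. Our contribution is a combination in which failed agreement is harmless and affects only finitely many operations, together with the analysis of §5.3.

The lower bound is a valency argument in the tradition of [16, 24], with probabilities as valencies, as in [6]. Attiya and Censor-Hillel [10] proved a related exponential bound on the non-termination probability of consensus.

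**Relational logics.** Presampling tapes originate in Clutch [21] and error credits in Eris [5]. Foxtrot [29] uses both to construct specification schedulers for concurrent programs, and shows that presampling on the specification side is unsound. Our atomic adversary respects the same asymmetry: it knows the implementation's entire tape, but none of the client's future coins. We use these ideas directly on executions and do not rely on the logic itself.

## 8 Conclusion

For deterministic implementations from registers and consensus objects, linearizability can be upgraded to atomic behaviour up to any error $\varepsilon$, and exactly for probability-1 properties. No worst-case safety or progress guarantee is lost. For four standard objects over single-writer registers, the logarithmic cost is optimal.

Three questions remain. We have not treated base objects that are not equivalent to a combination of registers and consensus objects. We do not know whether multi-writer base registers lower the cost for snapshots and counters. Finally, our construction uses unbounded registers and a large polynomial in $n$, and we have not tried to optimize either.
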